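# Quantitative nonlinear homogenization: the full range of growth exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the optimal two-scale expansion estimate for scalar, non-degenerate random monotone operators with $p$-growth, for all $1<p<\infty$ and in all dimensions. It was known for $p\ge2$, under the restriction $p<\frac{2(d-1)}{d-3}$ when $d\ge4$. Our exponent of stochastic integrability does not depend on the homogenized solution. For the degenerate $p$-Laplacian we obtain an algebraic rate, and bounded correctors when $d\ge3$ and $2\le p<2d$. We also show that homogenization preserves strong monotonicity, with a uniform constant, for $2\le p\le4$ but not for $p>4$.

## 1 Introduction

### 1.1 Nonlinear elliptic equations and homogenization

Conduction in a random composite with a nonlinear constitutive law is described by
$$-\nabla\cdot a(\tfrac x\varepsilon,\nabla u_\varepsilon)=\nabla\cdot f\quad\text{in }\mathbb R^d,\tag{1.1}$$
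where $a(x,\cdot)$ is monotone and grows like $|\xi|^{p-1}$. By the qualitative theory [DM, JKO, Pa], $\nabla u_\varepsilon$ converges weakly as $\varepsilon\downarrow0$ to the gradient of the solution of
$$-\nabla\cdot\bar a(\nabla\bar u)=\nabla\cdot f.\tag{1.2}$$
The oscillations lost in this limit are recovered by a two-scale expansion [DD]. We study the accuracy of that expansion.

### 1.2 Earlier quantitative results

For linear equations the optimal error is $\varepsilon^{1/2}$ if $d=1$, $\varepsilon|\log\varepsilon|^{1/2}$ if $d=2$, and $\varepsilon$ if $d\ge3$ [GO, GNO2, AKM]. For nonlinear equations with $p=2$, Armstrong and Smart [AS] obtained an algebraic rate, and Fischer and Neukamm [FN] the optimal one.

The closest work is that of Clozeau and Gloria [CG]. They reach the optimal rate for the regularized $p$-Laplacian with $p\ge2$, provided $p<\frac{2(d-1)}{d-3}$ when $d\ge4$. Their exponent of stochastic integrability depends on $\|\nabla\bar u\|_{L^\infty}$, and they leave the degenerate $p$-Laplacian open.

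Koch and Schäffner [KS] have since proved, for all $p$, Lipschitz estimates for non-degenerate homogenized equations and large-scale regularity in periodic media. They point out that corrector estimates in random media are available only in the range of [CG]. For the periodic $p$-Laplacian, see [CS, WXZ].

### 1.3 The difficulty for general $p$

The linearized operator has coefficients of size $\mu=(1+|\nabla u|)^{p-2}$, where $u$ solves the nonlinear equation. For $p>2$ the energy estimate only puts $\mu$ in $L^{p/(p-2)}$. In [CG] this is combined with a Sobolev inequality on spheres from [BS], which is the source of the restriction on $p$. We use the equation for $u$ once more instead. It yields a Poincaré inequality with weight $\mu$ for every $p$.

## 2 Main results

We write $\langle x\rangle=1+|x|$ and $p'=\frac p{p-1}$. The average of $F$ over $U$ is $(F)_U$, and $\|\cdot\|_n$ is the norm of $L^n(\mathbb P)$. Constants in $\lesssim$ depend on the *data*, meaning the parameters in the two hypotheses below, and on any displayed subscripts.

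### 2.1 Assumptions and qualitative homogenization

The randomness is that of [CG].

**Hypothesis A.** Let $G=c_0*\mathbb W$, where $\mathbb W$ is a white noise and $|c_0(x)|\le C_0\langle x\rangle^{-d-\alpha_0}$ with $\alpha_0>0$. Let $A=\chi*\mathsf B(G)$, where $\chi\in C_c^\infty$ is a probability density and $\mathsf B$ is a Lipschitz map into a compact convex subset $\mathbb M$ of a Euclidean space.

Thus $A$ belongs to the class $\mathcal A$ of $\mathbb M$-valued fields with a fixed Lipschitz constant.

**Hypothesis B.** We have $a(x,\xi)=\hat a(A(x),\xi)$, where $\hat a(M,\cdot)$ is $C^1$ and $\hat a(M,0)=0$. For some $\lambda>0$ and $\iota\in\{0,1\}$,
$$h\cdot D\hat a(M,\xi)h\ge\lambda(\iota+|\xi|)^{p-2}|h|^2,\qquad|D\hat a(M,\xi)|\le\lambda^{-1}(\iota+|\xi|)^{p-2},\tag{2.1}$$
$$|D\hat a(M,\xi)-D\hat a(M',\xi)|\le\lambda^{-1}|M-M'|(\iota+|\xi|)^{p-2}.\tag{2.2}$$
In the *degenerate case* $\iota=0$, we assume $p\ge2$ and $d\ge2$. In the *non-degenerate case* $\iota=1$, we allow $1<p<\infty$ and $d\ge1$, and assume
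$$|D\hat a(M,\xi)-D\hat a(M,\zeta)|\le\lambda^{-1}(1+|\xi|+|\zeta|)^p|\xi-\zeta|^\theta,\qquad\text{with }\theta=1\text{ or }\tfrac2d<\theta<1.\tag{2.3}$$

Set $\mathcal E(\xi,\zeta)=(\iota+|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2$. We recall some classical facts [JKO, Pa]. For each $\xi$ there is a unique corrector $\phi_\xi$ with $(\phi_\xi)_{B_1}=0$ and stationary centered gradient such that
$$u_\xi:=\xi\cdot x+\phi_\xi,\qquad q_\xi:=a(\cdot,\nabla u_\xi)\qquad\text{satisfy}\qquad\nabla\cdot q_\xi=0.$$
It is sublinear in $L^p$, and $\bar a(\xi)=\mathbb E[q_\xi]$. If $F\in L^{p'}(\mathbb P)$ is stationary and divergence-free and $P\in L^p(\mathbb P)$ is stationary and curl-free, the div-curl identity $\mathbb E[F\cdot P]=\mathbb E[F]\cdot\mathbb E[P]$ holds. Hence
$$\|\nabla u_\xi\|_p\lesssim\iota+|\xi|,\qquad\mathbb E[\mathcal E(\nabla u_\xi,\nabla u_\zeta)]\lesssim(\bar a(\xi)-\bar a(\zeta))\cdot(\xi-\zeta).\tag{2.4}$$

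The energy space $\mathbb X$ is $L^p$ if $\iota=0$. If $\iota=1$, it is $L^2\cap L^p$ for $p\ge2$ and $L^2+L^p$ for $p<2$. For $f\in\mathbb X'$, equations (1.1) and (1.2) have solutions with gradient in $\mathbb X$, unique up to constants. Any function with gradient in $\mathbb X$ is an admissible test function.

### 2.2 Quantitative two-scale expansion

Let $(\eta_k)_{k\in\delta\mathbb Z^d}$ be a non-negative partition of unity with $\operatorname{supp}\eta_k\subset B_{C\delta}(k)$, $|\nabla\eta_k|\lesssim\delta^{-1}$ and $\int\eta_k\gtrsim\delta^d$. As in [DD, CG], set
$$\bar u^{2s}_{\varepsilon,\delta}=\bar u+\varepsilon\sum_k\eta_k\,\phi_{\xi_k}(\tfrac\cdot\varepsilon),\qquad\xi_k=\frac{\int\eta_k\nabla\bar u}{\int\eta_k}.\tag{2.5}$$
Let $\mu_1(x)=1+|x|^{1/2}$, $\mu_2(x)=\log^{1/2}(2+|x|)$, and $\mu_d=1$ for $d\ge3$. Let $V(\xi)=\xi$ if $p\ge2$, and $V(\xi)=\langle\xi\rangle^{(p-2)/2}\xi$ if $p<2$.

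**Theorem 2.1.** *Assume Hypotheses A and B with $\iota=1$, for any $1<p<\infty$ and $d\ge1$. Suppose that*
$$\nabla\bar u\in L^\infty(\mathbb R^d),\qquad\mu_d\nabla^2\bar u\in L^2(\mathbb R^d).\tag{2.6}$$
*This holds for every compactly supported Lipschitz $f$. Then for $0<\varepsilon\le1$,*
$$\|V(\nabla u_\varepsilon)-V(\nabla\bar u^{2s}_{\varepsilon,\varepsilon})\|_{L^2(\mathbb R^d)}\le\mathcal C_\varepsilon\,\varepsilon\,\mu_d(\tfrac1\varepsilon),\qquad\mathbb E[\exp(c\,\mathcal C_\varepsilon^\alpha)]\le2.$$
*The exponent $\alpha>0$ depends only on the data. The constant $c>0$ depends in addition on the two norms in (2.6).*

We compare this with earlier work.

- For $p\ge2$ this is the estimate of [CG, Theorem 2.2], with no restriction on $p$ and with $\alpha$ independent of $\bar u$. To our knowledge, no rate was known for $p<2$ in random media.
- The map $A(x)(1+|\xi|^2)^{(p-2)/2}\xi$, with $A$ scalar and positive, is covered for all $1<p<\infty$.
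- The model of [CG] is $A(x)(1+|\xi|^{p-2})\xi$. For it, (2.1) is the strong monotonicity and non-degeneracy used there. Condition (2.3) holds if $p=2$, if $p\ge3$, or if $p>2+\frac2d$. This includes every $p\ge2$ excluded in [CG].

### 2.3 The degenerate $p$-Laplacian

**Theorem 2.2.** *Assume Hypotheses A and B with $\iota=0$. Let $\vartheta=1$ if $d\ge3$ and $p<2d$. Otherwise fix $0<\vartheta<\min\{1,2d/p\}$. Then*
$$\|\phi_\xi(x)-\phi_\xi(0)\|_p\lesssim_\vartheta|\xi|\langle x\rangle^{1-\vartheta}.\tag{2.7}$$
*Let $f\in C_c^2$ and $0<\varepsilon\le\delta\le1$. In (2.5), normalize $\phi_{\xi_k}$ to vanish at $k/\varepsilon$. Then*
$$\mathbb E\Big[\int|\nabla u_\varepsilon-\nabla\bar u^{2s}_{\varepsilon,\delta}|^p\Big]^{1/p'}\lesssim_{f,\vartheta}\delta^{2/p}+(\varepsilon/\delta)^\vartheta.\tag{2.8}$$

When $\vartheta=1$, (2.7) is the best possible growth bound. The best choice of $\delta$ in (2.8) gives $\varepsilon^{2\vartheta/(2+p\vartheta)}$, which we do not expect to be optimal.

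### 2.4 Strong monotonicity of $\bar a$

Both [CG] and [KS] raise the question whether $\bar a$ inherits the inequality
$$(\bar a(\xi)-\bar a(\zeta))\cdot(\xi-\zeta)\ge c\,\mathcal E(\xi,\zeta).\tag{2.9}$$

**Theorem 2.3.** *Let $d\ge2$ and $\iota\in\{0,1\}$.*

*(i) If $2\le p\le4$, then (2.9) holds with $c=c(d,p,\lambda)>0$ for every stationary ergodic $a$ satisfying $a(\cdot,0)=0$ and (2.1).*

*(ii) If $p>4$, there is $\lambda>0$ such that, for each $c>0$, (2.9) fails for some periodic $a$ satisfying these conditions.*

## 3 Strategy of the proof and limitations

### 3.1 General strategy and auxiliary result

Theorem 2.1 rests on the Lipschitz dependence of the correctors on the slope. Since $\phi_0=0$, this also controls the correctors themselves.

**Theorem 3.1.** *Let $\iota=1$. There are skew-symmetric fields $\sigma_\xi$ with $\nabla\cdot\sigma_\xi=q_\xi-\bar a(\xi)$, and an exponent $\gamma$ depending only on the data, such that for $K\ge1$, $|\xi|,|\zeta|\le K$, $n\ge1$ and $x\in\mathbb R^d$,*
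$$\|(\nabla u_\xi-\nabla u_\zeta,\,q_\xi-q_\zeta)(x)\|_n+\frac{\|(\phi_\xi-\phi_\zeta,\,\sigma_\xi-\sigma_\zeta)(x)\|_n}{\mu_d(x)}\lesssim_Kn^\gamma|\xi-\zeta|.$$

From [CG] we take the overall plan: periodize in law, introduce a minimal radius (see also [AS, AD, GNO1]), and buckle using the gain from hole-filling. Three ingredients differ.

1. The weighted Poincaré inequality (4.3) holds for all $p$.
2. One quenched $L^2$ estimate replaces the various Meyers estimates. Its weights are powers of maximal functions, an idea that appears in another context in [BDS]. Its proof is a variant of Gehring's argument.
3. We do not differentiate with respect to $A$. We compare an arbitrary realization with a nearby typical one, and bound their distance by Gaussian concentration. This is what makes $\gamma$ independent of $K$.

The degenerate results also use the null Lagrangian $\nabla u\wedge\nabla w$, as in the translation method of Murat and Tartar.

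### 3.2 Limitations

The natural complete statement would be the rate of Theorem 2.1 for the degenerate $p$-Laplacian, measured by $\int\mathcal E$. We neither prove nor disprove it.

We treat only scalar equations, whereas [CG] also covers systems of Uhlenbeck type in its range of exponents.

For the particular map $A(1+|\xi|^{p-2})\xi$, condition (2.3) fails when $2<p<3$ and $p\le2+\frac2d$. These exponents lie in the range stated in [CG], where twice differentiability in $\xi$ is also required. We make no claim for that map there.

## 4 Perturbative regularity theory for the linearized operator

In Sections 4–7 we take $\iota=1$. Let $u_1,u_2$ solve $\nabla\cdot\hat a(A_i,\nabla u_i)=0$ in $\mathbb R^d$, with $A_i\in\mathcal A$. Set
$$\nu=1+|\nabla u_1|+|\nabla u_2|,\qquad\mu=\nu^{p-2}.$$
By (A.3), $\nu$ is locally bounded. Let $b$ be a matrix field with $h\cdot bh\gtrsim\mu|h|^2$ and $|b|\lesssim\mu$. The example to keep in mind is the *secant matrix* $\int_0^1D\hat a(A_1,t\nabla u_1+(1-t)\nabla u_2)\,dt$. We consider
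$$-\nabla\cdot b\nabla w=\nabla\cdot(\sqrt\mu\,g),\qquad E:=\mu|\nabla w|^2.\tag{4.1}$$

### 4.1 Weighted Poincaré inequality and hole-filling

**Lemma 4.1.** *For $H\ge1$ and $\tau>0$ there are $\tau_0>0$ and $C$ with the following property. If $(\nu^p)_{B_{8r}(x)}\le H^p$ and $|S\cap B_{4r}(x)|\le\tau_0|B_{4r}|$, then*
$$\int_{B_r(x)}E\le\tau\int_{B_{4r}(x)}E+C\int_{B_{4r}(x)\setminus S}E+C\int_{B_{4r}(x)}|g|^2.\tag{4.2}$$

*Proof.* We use only the growth conditions and (A.1), which are scale invariant. So let $x=0$ and $r=1$, and put $v=w-(w)_{B_4}$.

*Step 1.* We prove that for every $\tau>0$,
$$\int_{B_2}\mu v^2\le\tau\int_{B_4}E+C_{\tau,H}\Big(\int_{B_4}|v|\Big)^2.\tag{4.3}$$
By (A.1), after adding constants, $|u_i|\lesssim H$ in $B_4$.

First let $p\ge2$. Let $\nu_i=\langle\nabla u_i\rangle$, and let $\eta$ be a cut-off for $B_2$ in $B_4$. Testing the equation for $u_i$ with $u_i\eta^pv^2$ gives
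$$\int\eta^pv^2\nu_i^p\lesssim\int\eta^pv^2+H\int\nu_i^{p-1}\big(\eta^p|v||\nabla v|+\eta^{p-1}v^2\big).$$
We apply Young's inequality with exponents $(2,2)$ and $(p',p)$ to the last two terms, and sum over $i$. This yields the Hardy-type inequality
$$\int_{B_2}\nu^pv^2\lesssim H^2\int_{B_4}E+H^p\int_{B_4}v^2.$$
For all $T,\tau_1>0$ we have
$$\mu\le T^{-2}\nu^p+T^{p-2},\qquad\int_{B_4}v^2\le\tau_1\int_{B_4}|\nabla v|^2+C_{\tau_1}\Big(\int_{B_4}|v|\Big)^2.$$
Since $\mu\ge1$, taking $T$ large and then $\tau_1$ small proves (4.3).

Now let $p<2$, so that $\mu\le1$. For $y\in B_2$ and $s\le1$, (A.1) gives $(\nu^p)_{B_s(y)}\lesssim(H/s)^p$. Hence $(\mu^{-1})_{B_s(y)}\lesssim(H/s)^{2-p}$. With $v_s(y)=(v)_{B_s(y)}$, the Poincaré and Cauchy–Schwarz inequalities give
$$|v_s-v_{s/2}|(y)\lesssim s\,(|\nabla v|)_{B_s(y)}\lesssim_Hs^{p/2}(E)_{B_s(y)}^{1/2}.$$
Summing over dyadic scales, we get $\|v-v_s\|_{L^2(B_2)}^2\lesssim_Hs^p\int_{B_4}E$. Since $|v_s|\lesssim s^{-d}\int_{B_4}|v|$, (4.3) follows for small $s$.

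*Step 2.* Caccioppoli's inequality for (4.1) reads $\int_{B_1}E\lesssim\int_{B_2}(\mu v^2+|g|^2)$. By (4.3) and Poincaré's inequality in $L^1$,
$$\int_{B_1}E\le\frac\tau2\int_{B_4}E+C\Big(\int_{B_4}|\nabla w|\Big)^2+C\int_{B_4}|g|^2.$$
Moreover,
$$\Big(\int_{B_4}|\nabla w|\Big)^2\le2\int_{B_4}\mu^{-1}\int_{B_4\setminus S}E+2\int_{B_4\cap S}\mu^{-1}\int_{B_4}E.$$
We have $\mu^{-1}\le\nu^{(2-p)_+}$ and $(2-p)_+<p$. Hölder's inequality therefore gives $\int_{B_4}\mu^{-1}\lesssim_H1$ and $\int_{B_4\cap S}\mu^{-1}\lesssim_H\tau_0^c$ for some $c>0$. It remains to take $\tau_0$ small. ∎

Take $\tau=\frac12$, $g=0$, and $S$ a small concentric ball. Filling the hole and iterating, we find $\beta=\beta(H)\in(0,d]$ such that
$$\int_{B_s}E\lesssim_H(s/r)^\beta\int_{B_r}E\qquad\text{if }g=0,\ s\le r,\text{ and }(\nu^p)_{B_R}\le H^p\text{ for all }R\ge s.\tag{4.4}$$

### 4.2 Quenched weighted estimate

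Assume now that $\nabla u_i$, $b$, $g$ and $w$ are periodic with cell $Q_L=[-\frac L2,\frac L2)^d$.

**Proposition 4.2.** *Let $\mathcal B$ be a non-empty family of open balls, stable under concentric enlargement and under $L\mathbb Z^d$-translations. Assume $(\nu^p)_B\le H^p$ for all $B\in\mathcal B$. For a bounded periodic $F\ge0$ with positive mean, set*
$$N(x)=\sup\{(F)_B:x\in B\in\mathcal B\}.$$
*There is $\kappa_0=\kappa_0(H)>0$ such that for $0<|\kappa|\le\kappa_0$,*
$$\int_{Q_L}N^\kappa E\lesssim_H\int_{Q_L}N^\kappa|g|^2.$$

*Proof.* Let $T\ge7^d$ be large. For $k\in\mathbb Z$ set
$$O_k=\{N>T^k\},\qquad E_k=\int_{O_k\cap Q_L}E,\qquad g_k=\int_{O_k\cap Q_L}|g|^2.$$

*Step 1.* We prove that $E_{k+1}\le\varpi E_k+Cg_k$ for some $\varpi=\varpi(H)<1$.

If $O_k=\mathbb R^d$, this follows from the energy estimate. Otherwise let $x\in O_k$ and $\ell=\ell(x)=\operatorname{dist}(x,O_k^c)$. Choose $z\in O_k^c$ with $|x-z|=\ell$.

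Suppose that $B=B_s(y)\in\mathcal B$ meets $B_{\ell/2}(x)$ and that $(F)_B>T^{k+1}$. The ball $B_{T^{1/d}s}(y)$ lies in $O_k$, so it does not contain $z$. Thus $T^{1/d}s\le s+\frac32\ell$, and $s\le\ell/4$. It follows that $B\subset B_\ell(x)$, and that $B_{2\ell}(y)\in\mathcal B$ contains both $B_\ell(x)$ and $z$. Hence
$$(\nu^p)_{B_\ell(x)}\le2^dH^p,\qquad(F)_{B_\ell(x)}\le2^dT^k.$$
Such balls $B$ cover $O_{k+1}\cap B_{\ell/2}(x)$. By Vitali's lemma, this set has measure $\lesssim T^{-1}\ell^d$.

Given $\tau$, we take $T$ large and apply Lemma 4.1 with $r=\ell/8$ and $S=O_{k+1}$:
$$(E1_{O_{k+1}})_{B_{\ell/8}(x)}\le4^d\tau\,(E)_{B_{\ell/2}(x)}+C\big(E1_{O_k\setminus O_{k+1}}+|g|^2\big)_{B_{\ell/2}(x)}.$$
If no such $B$ exists, the left-hand side vanishes and the inequality still holds.

Since $\ell$ is $1$-Lipschitz, Fubini's theorem gives, for periodic $h\ge0$ and $c\in\{\frac18,\frac12\}$,
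$$\int_{O_k\cap Q_L}(h)_{B_{c\ell(x)}(x)}\,dx\sim_d\int_{O_k\cap Q_L}h.$$
We integrate in $x$ and fix $\tau=\tau(d)$ small. This gives $E_{k+1}\le\frac12E_k+C(E_k-E_{k+1})+Cg_k$, which is the claim.

*Step 2.* Let $\kappa>0$ satisfy $T^\kappa\varpi\le\frac{1+\varpi}2$. Multiply the inequality of Step 1 by $T^{\kappa(k+1)}$ and sum over $k$. The sums converge because $N$ is bounded, and we get $\sum_kT^{\kappa k}E_k\lesssim_H\sum_kT^{\kappa k}g_k$. Since $(1-T^{-\kappa})\sum_kT^{\kappa k}1_{O_k}\sim N^\kappa$, this is the estimate for $\kappa>0$.

The adjoint of $g\mapsto\sqrt\mu\nabla w$ is the same map with $b$ transposed. The case $\kappa<0$ follows by duality. ∎

Suppose $1\le r\le L$ and $(\nu^p)_{B_s}\le H^p$ for all $s\ge r$. Take $\mathcal B=\{B_s(Lk):s\ge r,\ k\in\mathbb Z^d\}$, and let $F$ be the indicator of $B_{1/2}+L\mathbb Z^d$. Then $N\sim(r+|x|)^{-d}$ on $Q_L$. For all sufficiently small $\beta>0$, depending on $H$, we obtain
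$$\int_{Q_L}(1+\tfrac{|x|}r)^{-\beta}E\lesssim_H\int_{Q_L}(1+\tfrac{|x|}r)^{-\beta}|g|^2.\tag{4.5}$$

## 5 Control of correctors

Until Step 5 of Section 6 we work in the periodized ensemble of Appendix B, with $L$ large. All slopes are bounded by $K\ge1$. Constants may depend on $K$, but never on $L$.

Given two periodic fields $A,A'\in\mathcal A$, a prime on a function denotes evaluation at $A'$, and
$$t:=\|A-A'\|_{L^2(Q_L)}.$$
We write $[Z](x)=\sup_{B_1(x)}|Z|$.

### 5.1 The minimal radius

**Proposition 5.1.** *Let $X_\xi=\langle\nabla u_\xi\rangle^p$. There is $H=H(K)$ such that*
$$\rho_\xi(x)=\min\{r\ge1:(X_\xi)_{B_s(x)}\le H^p\text{ for all }s\ge r\}$$
*satisfies $\rho_\xi\le L$. Moreover, for all $n\ge1$,*
$$\|[\rho_\xi](0)\|_n\lesssim n^2,\qquad\|[X_\xi](0)\|_n\lesssim n.$$

*Proof.* We drop the index $\xi$.

*Step 1. A set of typical realizations.* The energy estimate gives $(X)_{Q_L}\lesssim K^p$. By the maximal inequality (B.1), we can fix $H_0$ such that $(X)_{B_s}\le H_0^p$ holds for all $s\ge L$ surely, and for all $s\ge1$ with probability at least $\frac34$. Fix $C_1\ge1$ such that
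$$(1+|\xi|+|\zeta|)^p\le C_1\big(\langle\zeta\rangle^p+\mathcal E(\xi,\zeta)\big)\quad\text{for all }\xi,\zeta.\tag{5.1}$$
Define $\rho_0$ like $\rho(0)$, but with threshold $2C_1H_0^p$, and set $H^p=2^{d+1}C_1H_0^p$. Then $[\rho](0)\le\rho_0\le L$. By (A.2) and (A.3),
$$[X](0)\lesssim\rho_0^{d-\delta_0}.\tag{5.2}$$

Choose $\beta\le\delta_0/2$ such that (4.5) holds with $2H$ in place of $H$. Fix $m>d/\beta$ and let $\Lambda=\|[X](0)\|_m$, which is finite by (5.2). A union bound over unit balls shows that
$$X(x)\le C\Lambda\langle x\rangle^\beta\quad\text{for all }x$$
with probability at least $\frac34$. Let $\mathcal G$ be the intersection of this event with the previous one, so that $\mathbb P(\mathcal G)\ge\frac12$.

*Step 2. Comparison.* Let $A'\in\mathcal G$, and let $A$ be arbitrary with $r:=\rho_0(A)>1$. The function $w=u-u'$ solves (4.1) for the pair $(u,u')$, with $b$ the secant matrix and
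$$|g|^2\lesssim|A-A'|^2\langle\nabla u'\rangle^{2p-2}\nu^{2-p}.\tag{5.3}$$
For $p\ge2$ this is $\lesssim|A-A'|^2X'$. For $p<2$, (5.1) gives $\nu^p\lesssim X'+E$. By Young's inequality and $|A-A'|^{p'}\lesssim|A-A'|^2$, we then have, for any $\tau>0$,
$$|g|^2\le\tau E+C_\tau|A-A'|^2X'.$$
In both cases (4.5) yields, after absorption,
$$\int_{B_r}E\lesssim\int_{Q_L}(1+\tfrac{|x|}r)^{-\beta}|A-A'|^2X'\lesssim r^\beta\Lambda t^2.$$
The minimality of $r$ and (5.1) give
$$2C_1H_0^p=(X)_{B_r}\le C_1H_0^p+C_1(E)_{B_r}.$$
Therefore $r^{d-\beta}\lesssim\Lambda t^2$.

*Step 3. Buckling.* Let $\mathrm d_{\mathcal G}$ be the $L^2(Q_L)$-distance to $\mathcal G$. Taking the infimum over $A'$, we find
$$\rho_0^{d-\beta}\le1+C\Lambda\,\mathrm d_{\mathcal G}^2.$$
By (5.2) and Lemma B.1, $\Lambda\lesssim(1+\Lambda)^{(d-\delta_0)/(d-\beta)}$. The exponent is less than $1$, so $\Lambda\lesssim1$. Consequently $\rho_0^{d/2}+[X](0)\lesssim1+\mathrm d_{\mathcal G}^2$, and Lemma B.1 concludes the proof. ∎

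### 5.2 Tame fields

We call a stationary field $\Xi\ge1$ *tame* if $\|[\Xi](0)\|_n\lesssim_Kn^\gamma$ for all $n$, with $\gamma$ depending only on the data. Thus $\rho_\xi$ and $X_\xi$ are tame. So are sums, products, and fixed powers of tame fields.

For $m\ge1$ set
$$\mathcal M_mZ(x)=\sup_{r\ge1}\big([Z]^m\big)_{B_r(x)}^{1/m}.$$
The definition and (B.1) give
$$\begin{gathered}|Z|\le\mathcal M_mZ,\qquad\mathcal M_mZ(y)\le\langle x-y\rangle^{d/m}\mathcal M_mZ(x),\\ \mathcal M_m(Z_1Z_2)\le\mathcal M_{2m}Z_1\,\mathcal M_{2m}Z_2,\qquad\|\mathcal M_mZ(0)\|_n\lesssim\|[Z](0)\|_{\max\{n,2m\}},\end{gathered}\tag{5.4}$$
the last for stationary $Z$. Hence $\mathcal M_m$ preserves tameness, *even if $m$ depends on $K$*.

Let $u_1,u_2$ be periodized correctors (including their linear parts), possibly for different slopes and coefficient fields. Let $\varrho$ be the sum of their minimal radii. For all $m\ge m_0(K)$ and all bounded periodic $Z\ge1$, periodic solutions of (4.1) satisfy
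$$\int_{Q_L}\frac E{\mathcal M_m(\varrho Z)}\lesssim\int_{Q_L}\frac{|g|^2}Z.\tag{5.5}$$
To see this, apply Proposition 4.2 with $\mathcal B=\{B_r(x):r\ge\varrho(x)\}$, $F=[\varrho Z]^m$ and $\kappa=-1/m$. For $m\ge d$ we have
$$Z^m(x)\le(F)_{B_{\varrho(x)}(x)}\le N(x)\le2^d\mathcal M_m(\varrho Z)^m(x).$$

## 6 Control of corrector differences: Proof of Theorem 3.1

Fix $\xi\ne\zeta$. Let $b$ be the secant matrix of the pair $(u_\xi,u_\zeta)$, and set
$$\psi=\frac{u_\xi-u_\zeta}{|\xi-\zeta|},\qquad j=\frac{q_\xi-q_\zeta}{|\xi-\zeta|}=b\nabla\psi,\qquad Y=1+|\nabla\psi|^2.$$
Then $\nabla\cdot b\nabla\psi=0$. The energy estimate gives $\mathbb E[\mu|\nabla\psi|^2]\lesssim\mathbb E[\mu]\lesssim1$.

The exponent $m\ge m_0$ will be fixed in Step 4. The following symbols may change from line to line:

- $\Xi$ is a tame field;
- $\Theta$ is a field of the form $\Xi\,\mathcal M_{2m}(\Xi Y)$;
- $\kappa$ is a number in $(0,C/m]$, with $C$ depending only on the data.

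Let $\Lambda=\|[Y](0)\|_{8m}$, which is finite by (5.2). By (5.4) and Hölder's inequality,
$$\sup_{B_r}\Xi\le r^\kappa\,\Xi(0),\qquad\sup_{B_r}\Theta\le r^\kappa\,\Theta(0)\quad(r\ge1),\qquad\|\Theta(0)\|_1\lesssim\Lambda.\tag{6.1}$$

*Step 1. Stability of the coefficients.* Apply (5.5) to $u_\xi-u'_\xi$, using (5.3) and the choice $Z=\nu^p$ for the pair $(u_\xi,u'_\xi)$. Do the same for $\zeta$. With $U=|\nabla u_\xi-\nabla u'_\xi|+|\nabla u_\zeta-\nabla u'_\zeta|$, (5.4) gives
$$\int_{Q_L}\frac{U^2}{\Xi\,\Xi'}\le t^2.\tag{6.2}$$
By (2.2) and (2.3), $|b-b'|\le\Xi\,\Xi'(|A-A'|+U^\theta)$. Set $\mathsf h=(b-b')\nabla\psi'$. Then
$$-\nabla\cdot b\nabla(\psi-\psi')=\nabla\cdot\mathsf h,\qquad j-j'=b\nabla(\psi-\psi')+\mathsf h.$$

*Step 2. Stability of $\psi$.* We prove that for $1\le r\le L$,
$$\big(|\nabla\psi-\nabla\psi'|^2+|j-j'|^2\big)_{B_r}\le r^{\kappa-\theta d}\,\Xi(0)\Theta'(0)(1+t)^2.\tag{6.3}$$

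If $\theta=1$, Step 1 gives $\int_{Q_L}|\mathsf h|^2/(\mu\,\Xi\,\Xi'Y')\le t^2$. By (5.5) with $Z=\Xi\,\Xi'Y'$, and by (5.4),
$$\int_{Q_L}\frac{|\nabla\psi-\nabla\psi'|^2+|j-j'|^2}{\Xi\,\Theta'}\le t^2.\tag{6.4}$$
Together with (6.1), this implies (6.3).

If $\frac2d<\theta<1$, then (6.1), (6.2) and Hölder's inequality give, for $1\le R\lesssim L$,
$$\int_{B_R}|\mathsf h|^2\le R^{d(1-\theta)+\kappa}\,\Xi(0)\Theta'(0)(1+t)^2.$$
On $Q_L$, split $\mathsf h$ into its restrictions to $B_{2r}$ and to the annuli $B_{2R}\setminus B_R$ with $R=2r,4r,\dots$. Split $\psi-\psi'$ accordingly into periodic solutions $w_R$, the first piece being labeled $R=r$.

For $R\ge2r$, the function $w_R$ is $b$-harmonic in $B_R$. By (6.1), the ellipticity constants of $b$ on $B_{2R}$ are bounded by $R^\kappa\Xi(0)$. The energy estimate and (A.5) then give, for every piece,
$$\int_{B_r}|\nabla w_R|^2\le(r/R)^{d-2}R^{d(1-\theta)+\kappa}\,\Xi(0)\Theta'(0)(1+t)^2.$$
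For large $m$ we have $d(1-\theta)+\kappa<d-2$. The square roots of these bounds form a convergent geometric series, and (6.3) follows.

*Step 3. From averages to point values.* Let $F_r=(|\nabla\psi|^2)_{B_r}^{1/2}$. We claim that for $r\ge2$,
$$[Y](0)\le r^{\theta d-\beta+\kappa}\,\Xi(0)(1+F_r^2).\tag{6.5}$$
Here $\beta$ is the exponent in (4.4) if $\theta=1$, and $\beta=\theta d-2$ otherwise.

By (2.2), (2.3) and (A.3), the local Hölder norm of $b$ is bounded by a tame field. Thus (A.4) gives $[\nabla\psi]^2(0)\le\Xi(0)\int_{B_2}|\nabla\psi|^2$. If $\theta=1$, then (4.4) gives
$$\int_{B_2}\mu|\nabla\psi|^2\lesssim(\varrho(0)/r)^\beta\int_{B_r}\mu|\nabla\psi|^2,$$
which is trivial when $r\le\varrho(0)$. If $\theta<1$, we use (A.5) instead. In both cases (6.1) yields (6.5).

*Step 4. Buckling.* By the Cauchy–Schwarz inequality, $\mathbb E[F_r]\le C_r$. By (6.3), (6.1) and Lemma B.1,
$$\|F_r-\mathbb E[F_r]\|_n^2\lesssim n^\gamma r^{\kappa-\theta d}\Lambda.$$
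Inserting this in (6.5), we obtain for $2\le r\le L$
$$\|[Y](0)\|_n\lesssim n^\gamma\big(C_r+r^{\kappa-\beta}\Lambda\big).$$
Fix $m$ so large that $\kappa\le\beta/2$. Taking $n=8m$ and then $r$ large gives $\Lambda\lesssim1$, once $L\ge r$. Taking $r=2$ now shows that $Y$ is tame. Hence $\Theta$ and $1+|j|$ are tame as well.

Let $h=(\nabla\psi,j)-\mathbb E[(\nabla\psi,j)]$. If $\theta=1$ and $g$ is supported in a ball of radius $L$, then (6.4) gives
$$\Big|\int g\,(h-h')\Big|\lesssim t\Big(\int g^2\Xi^2\Big)^{1/4}\Big(\int g^2\Theta'^2\Big)^{1/4}.$$
Lemma B.1 and Minkowski's inequality yield the central limit scaling
$$\Big\|\int gh\Big\|_n\lesssim n^\gamma\|g\|_{L^2}.\tag{6.6}$$
Call $g$ a *bump of radius $r$* if it is supported in a ball of radius $r$ and $|g|\le r^{-d}$. If $\theta<1$, then (6.3) and Lemma B.1 give, for bumps of radius $1\le r\le L$,
$$\Big\|\int gh\Big\|_n\lesssim n^\gamma r^{-1-\beta/4}.\tag{6.7}$$

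*Step 5. The whole space.* Taking $\zeta=0$ in these bounds and using Lemma B.2, we see that the assumptions of Lemma B.3 hold. By that lemma and Fatou's lemma, the moment bounds on $(\nabla\psi,j)(x)$ pass to the original ensemble. So do (6.6) and (6.7), for bounded compactly supported $g$.

Consider a kernel $k_x$ satisfying
$$|k_x(y)|\lesssim|x-y|^{1-d}+\langle y\rangle^{1-d},\qquad|k_x(y)|\lesssim\langle x\rangle|y|^{-d}\ \text{ for }|y|\ge8\langle x\rangle.\tag{6.8}$$
Its restriction to $B_1(x)$ is bounded in $L^1$, and the rest has $L^2$ norm $\lesssim\mu_d(x)$. We use (6.6) if $\theta=1$, and (6.7) with Lemma B.2 otherwise. In both cases $\int k_xh$ converges in $L^n(\mathbb P)$, and
$$\Big\|\int k_xh\Big\|_n\lesssim n^\gamma\mu_d(x).$$
The representation (B.2) on $B_{2\langle x\rangle}$ gives $\phi_\xi(x)=\int k_x\cdot\nabla\phi_\xi$ with such a kernel, independent of $\xi$. This proves the bound on $\phi_\xi-\phi_\zeta$.

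It remains to construct $\sigma_\xi$. Let $\Gamma$ be the fundamental solution of $-\Delta$, and let $\Gamma_0(x)=(\Gamma)_{B_1(x)}$. With $\tilde q=q_\xi-\bar a(\xi)$, set
$$v_{il}(x)=\int\big(\partial_i\Gamma(x-y)-\partial_i\Gamma_0(-y)\big)\tilde q_l(y)\,dy,\qquad\sigma_{\xi,il}=v_{il}-v_{li}.$$
The kernel satisfies (6.8), so $\sigma_\xi-\sigma_\zeta$ obeys the required bound.

To compute the divergence, insert a cut-off $\eta_R$ for $B_R$ in $B_{2R}$ into the integral. Then $\sum_l\partial_lv_{li}=-\eta_R\tilde q_i$. Since $\nabla\cdot\tilde q=0$,
$$\sum_l\partial_lv_{il}(x)=\int\partial_i\Gamma(x-y)\,\nabla\eta_R\cdot\tilde q\,dy.$$
For $|x|\le R/2$, this tests $\tilde q$ against a bounded multiple of a bump of radius $2R$. It therefore tends to $0$ as $R\uparrow\infty$, and $\nabla\cdot\sigma_\xi=\tilde q$. ∎

## 7 Quantitative two-scale expansion: Proof of Theorem 2.1

Condition (2.6) is verified for compactly supported Lipschitz $f$ in Appendix A.2. Let $K=1+\|\nabla\bar u\|_{L^\infty}$. Constants may now depend on the norms in (2.6), but $\gamma$ does not.

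*Step 1. The error equation.* Write $v=\bar u^{2s}_{\varepsilon,\delta}$ and $a_\varepsilon=a(\frac\cdot\varepsilon,\cdot)$. Set
$$(P_k,q_k)=(\nabla u_{\xi_k},q_{\xi_k})(\tfrac\cdot\varepsilon),\qquad(\phi_k,\sigma_k)=\varepsilon(\phi_{\xi_k},\sigma_{\xi_k})(\tfrac\cdot\varepsilon).$$
By skew-symmetry, $J=\bar a(\nabla\bar u)+\nabla\cdot\sum_k\eta_k\sigma_k$ satisfies $-\nabla\cdot J=\nabla\cdot f$. Hence
$$\nabla\cdot\big(a_\varepsilon(\nabla u_\varepsilon)-a_\varepsilon(\nabla v)\big)=\nabla\cdot R,\qquad R:=J-a_\varepsilon(\nabla v).\tag{7.1}$$
At a point $x$, only boundedly many indices $k$ satisfy $x\in\operatorname{supp}\eta_k$. Sums and maxima below run over these, and $l$ is one of them. We have
$$\begin{aligned}\mathsf r_1&:=\nabla v-P_l=\sum_k\eta_k(\nabla\bar u-\xi_k)+\sum_k\eta_k(P_k-P_l)+\sum_k\phi_k\nabla\eta_k,\\ \mathsf r_2&:=J-q_l=\sum_k\eta_k\big(\bar a(\nabla\bar u)-\bar a(\xi_k)\big)+\sum_k\eta_k(q_k-q_l)+\sum_k\sigma_k\nabla\eta_k,\\ R&=\mathsf r_2-\big(a_\varepsilon(P_l+\mathsf r_1)-a_\varepsilon(P_l)\big).\end{aligned}\tag{7.2}$$

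*Step 2. The remainders.* Let $\varepsilon\le\delta\le\delta_*:=\varepsilon\mu_d(1/\varepsilon)$, and define
$$\omega_\delta(x)=\max_k|\nabla\bar u(x)-\xi_k|,\qquad\mathsf w_\delta(x)=\omega_\delta(x)+\tfrac\varepsilon\delta\mu_d(\tfrac x\varepsilon)\max_{k,l}|\xi_k-\xi_l|.$$
Since $\sum_k\nabla\eta_k=0$, we may subtract $(\phi_l,\sigma_l)$ in the last sums of (7.2). Theorem 3.1, which also shows that $\bar a$ is locally Lipschitz, gives
$$\|(\mathsf r_1,\mathsf r_2)(x)\|_n\lesssim n^\gamma\mathsf w_\delta(x).\tag{7.3}$$
By Poincaré's inequality and $\mu_d(x/\varepsilon)\lesssim\mu_d(1/\varepsilon)\mu_d(x)$, we have $\|\mathsf w_\delta\|_{L^2}\lesssim\delta_*$.

For $\delta=\delta_*$, the function $\mathsf w_\delta$ is also bounded. This is clear if $d\ge3$. If $d\le2$, it follows from
$$\mu_d(x)|\xi_k-\xi_l|\lesssim\delta^{1-d/2}\|\mu_d\nabla^2\bar u\|_{L^2}.$$
For this mesh, (7.2), (7.3) and Hölder's inequality therefore give
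$$\|R(x)\|_n\lesssim n^\gamma\mathsf w_{\delta_*}(x),\qquad\|\nabla v(x)\|_n\lesssim n^\gamma\big(\mathsf w_{\delta_*}(x)+|\nabla\bar u(x)|\big).$$
Both right-hand sides lie in $L^2\cap L^\infty$. So $\nabla v\in\mathbb X$ and $R\in\mathbb X'$ almost surely.

*Step 3. Conclusion.* Take $\delta=\delta_*$ and test (7.1) with $u_\varepsilon-v$. Monotonicity and Young's inequality give
$$\int\mathcal E(\nabla u_\varepsilon,\nabla v)\lesssim\int\Big(\langle\nabla v\rangle^{(2-p)_+}|R|^2+|R|^{\max\{2,p'\}}\Big).$$
For $p<2$, one distinguishes here whether or not $|\nabla u_\varepsilon-\nabla v|\le\langle\nabla v\rangle$. By Step 2 and Minkowski's inequality, the right-hand side has $L^n(\mathbb P)$ norm $\lesssim n^\gamma\delta_*^2$.

To return to the mesh $\varepsilon$, we use (7.3) for both meshes together with Theorem 3.1:
$$\|(\nabla\bar u^{2s}_{\varepsilon,\delta_*}-\nabla\bar u^{2s}_{\varepsilon,\varepsilon})(x)\|_n\lesssim n^\gamma(\mathsf w_{\delta_*}+\mathsf w_\varepsilon)(x).$$
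The map $V$ is Lipschitz, and $|V(\xi)-V(\zeta)|^2\lesssim\mathcal E(\xi,\zeta)$. The error in Theorem 2.1 thus has $L^n(\mathbb P)$ norm $\lesssim n^\gamma\delta_*$ for all $n$. This is the assertion with $\alpha=1/\gamma$. ∎

## 8 The degenerate case: Proof of Theorem 2.2

Hypothesis B with $\iota=0$ is invariant under $\hat a\mapsto s^{1-p}\hat a(\cdot,s\,\cdot)$. In Steps 1–3 we may therefore assume $|\xi|=1$.

Steps 1 and 2 take place in the periodized ensemble, with the notation of Section 5. We write $\lessapprox$ for an inequality up to a factor $C_n(\log L)^C$. Step 3 shows that this loss is harmless.

*Step 1. First bounds on the torus.* Let $X=\langle\nabla u\rangle^p$, $S=\sup X$, $w=u-u'$ and $E=\mathcal E(\nabla u,\nabla u')$. The energy estimate gives
$$\int_{Q_L}|\nabla w|^p\lesssim\int_{Q_L}E\lesssim S't^2,\qquad\|q-q'\|_{L^2(Q_L)}\lesssim SS't.\tag{8.1}$$
For $2\le r\le L$, the set $\mathcal G=\{S\le4\mathbb E[S],\ (X)_{B_r}\le4\mathbb E[X]\}$ has probability at least $\frac12$. Since $X\lesssim X'+E$,
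$$(X)_{B_r}\lesssim1+r^{-d}\,\mathbb E[S]\,\mathrm d_{\mathcal G}^2.$$
We use (A.2), (A.3), Lemma B.1, and a covering of $Q_L$ by unit balls. For $n\ge\log L$ this gives
$$\|S\|_n\lesssim\|[X](0)\|_n\lesssim r^d+n\,r^{-\delta_0}\,\mathbb E[S].$$
The choice $n=\log L$, $r=(C\log L)^{1/\delta_0}$ shows that $\mathbb E[S]\lessapprox1$. The choice $r=2$ then shows that $\|S\|_n\lessapprox1$ for all $n$.

Let $\bar q=\mathbb E[q]$. By (8.1) and Lemma B.1, for bumps of radius $1\le r\le L$,
$$\Big\|\int g\,(q-\bar q)\Big\|_n\lessapprox r^{-d/2},\qquad\Big\|\int g\,\nabla\phi\Big\|_n\lessapprox r^{-d/p}.\tag{8.2}$$
For $r\le L/2$, let $\sigma$ be the potential of $q-\bar q$ on $B_r$ given by (B.3). Lemma B.2 yields
$$\|(\phi-(\phi)_{B_r},\sigma)(x)\|_n\lessapprox r^{1-\min\{1,d/p\}}\qquad(x\in B_r).\tag{8.3}$$

*Step 2. Improvement by compensation.* Call $\eta\in C_c^\infty(B_r)$ a *smooth bump* if $|\eta|+r|\nabla\eta|\le r^{-d}$. Let $I=\int\eta\nabla w$. Integration by parts gives
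$$\xi\wedge I=\int\eta\,\nabla u'\wedge\nabla w+\int\big(\phi'-(\phi')_{B_r}\big)\nabla\eta\wedge\nabla w,$$
$$\bar q\cdot I=\int\eta\,q'\cdot\nabla w+\int(\sigma'\nabla\eta)\cdot\nabla w.$$
For any three vectors,
$$|\bar q\cdot\xi|\,|I|\lesssim|\xi|\,|\bar q\cdot I|+|\bar q|\,|\xi\wedge I|.\tag{8.4}$$
Here $\bar q\cdot\xi\gtrsim1$ and $|\bar q|\lesssim1$, so the two identities control $I$.

Let $\ell=\max\{2,p/2\}$. Then $(|\nabla u'||\nabla w|)^\ell\lesssim S'E$. For $p\le4$ this follows from $|\nabla u'|^{4-p}\le S'$, and for $p>4$ from $|\nabla w|\le|\nabla u|+|\nabla u'|$. Using also $|q'|\lesssim S'|\nabla u'|$ and (8.1), we obtain
$$|I|\lesssim S'^2(1+t)\Big(r^{-d/\ell}+r^{-1-d/p}\big(|(\phi'-(\phi')_{B_r},\sigma')|^{p'}\big)_{B_r}^{1/p'}\Big).$$
By (8.3) and Lemma B.1,
$$\Big\|\int\eta\nabla\phi\Big\|_n\lessapprox r^{-\vartheta_0},\qquad\vartheta_0:=\min\Big\{\frac d2,\frac{2d}p,1+\frac dp\Big\}.\tag{8.5}$$

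*Step 3. The whole space.* By Step 1, Lemma B.3 applies. Choose $L\sim r^N$ with $N$ large. The periodization error is then $O(r^{-d})$, and $\log L\lesssim\log(2+r)$. In the original ensemble we therefore have
$$\Big\|\int\eta\nabla\phi_\xi\Big\|_p\lesssim r^{-\vartheta_0}\log^C(2+r),\qquad\Big\|\int g\,(q_\xi-\bar a(\xi))\Big\|_{p'}\lesssim r^{-d/2}\log^C(2+r).$$

Let $\varphi_r$ be a standard mollifier at scale $r$. Both $\varphi_{2r}-\varphi_r$ and, for $|x|\le r$, $\varphi_r(\cdot-x)-\varphi_r$ are $Cr$ times the divergence of a smooth bump of radius $3r$. Also $\|(\phi_\xi-\varphi_1*\phi_\xi)(x)\|_p\lesssim1$ by (B.2). Summing over dyadic scales proves (2.7), since $\vartheta_0>1$ exactly when $d\ge3$ and $p<2d$.

Similarly, by Lemma B.2 and scaling, the potential (B.3) of $q_\xi-\bar a(\xi)$ on a ball of radius $r\ge1$ satisfies, for every $\xi$,
$$\|\sigma_\xi(x)\|_{p'}\lesssim|\xi|^{p-1}r^{1-\vartheta}.\tag{8.6}$$

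*Step 4. The expansion.* Hölder's inequality and (2.4) give
$$\|q_\xi-q_\zeta\|_{p'}^2\lesssim(|\xi|+|\zeta|)^{p-2}\,\mathbb E[\mathcal E(\nabla u_\xi,\nabla u_\zeta)]\lesssim(|\xi|+|\zeta|)^{p-2}\|q_\xi-q_\zeta\|_{p'}|\xi-\zeta|.$$
Hence $\|q_\xi-q_\zeta\|_{p'}\lesssim(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|$, and the same bound holds for $|\bar a(\xi)-\bar a(\zeta)|$.

Subtract (1.2) from its translate by $h$ and test with $\bar u(\cdot+h)-\bar u$. By (2.4),
$$\int|\nabla\bar u(\cdot+h)-\nabla\bar u|^p\lesssim\Big|\int\big(f(\cdot+h)-2f+f(\cdot-h)\big)\cdot\nabla\bar u\Big|\lesssim_f|h|^2.$$
Thus $\|\omega_\delta\|_{L^p}\lesssim\delta^{2/p}$.

The identities (7.1) and (7.2) remain valid when $\sigma_k$ is the local potential on a ball of radius $C\delta$ containing $\operatorname{supp}\eta_k$. Let $\Psi(s)=(|P_l|+s)^{p-2}s$. Then
$$|R|\lesssim|\mathsf r_2|+\Psi(|\mathsf r_1|),\qquad\Psi(s_1+s_2)\lesssim\Psi(s_1)+\Psi(s_2),\qquad\Psi(|P_k-P_l|)\lesssim|q_k-q_l|.$$
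Set $\xi_*=|\nabla\bar u|+\max_k|\xi_k|\in L^p$. Hölder's inequality, (2.7) and (8.6) give
$$\|R(x)\|_{p'}\lesssim\xi_*^{p-2}\big(\omega_\delta+(\varepsilon/\delta)^\vartheta\xi_*\big)(x),\qquad\|\nabla v(x)\|_p\lesssim\xi_*(x).$$
Testing (7.1) with $u_\varepsilon-v$ gives $\int|\nabla u_\varepsilon-\nabla v|^p\lesssim\int|R|^{p'}$. Taking expectations and applying Hölder's inequality in $x$ proves (2.8). ∎

## Appendix A. Deterministic PDE estimates and consequences

### A.1 Classical estimates

Let $\nabla\cdot\hat a(A,\nabla u)=0$ with $A\in\mathcal A$, and let $X=\langle\nabla u\rangle^p$. There are $\delta_0,\alpha_1\in(0,1)$, depending on the data, such that
$$\operatorname{osc}_{B_r}u\lesssim r\,(X)_{B_{2r}}^{1/p},\qquad(X)_{B_r}\lesssim\big(1+r^{-1}\operatorname{osc}_{B_{2r}}u\big)^p,\tag{A.1}$$
$$\int_{B_s}X\lesssim(s/r)^{\delta_0}\int_{B_r}X\qquad(s\le r),\tag{A.2}$$
$$\|\nabla u\|^p_{C^{\alpha_1}(B_1)}\lesssim(X)_{B_2}.\tag{A.3}$$
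The first line consists of De Giorgi's local bound and Caccioppoli's inequality. The second follows from higher integrability of the gradient. For both, see [Gi, Chapters 6–7]. The third is the interior $C^{1,\alpha}$ estimate [To, Li], applied to $u/(X)_{B_2}^{1/p}$.

Let $\nabla\cdot b\nabla\psi=0$, with $h\cdot bh\ge N^{-1}|h|^2$ and $|b|\le N$ on the larger ball in each estimate below. Then
$$\sup_{B_1}|\nabla\psi|\lesssim N^C\|\nabla\psi\|_{L^2(B_2)}\qquad\text{if }\|b\|_{C^{\alpha_2}(B_2)}\le N,\tag{A.4}$$
$$(|\nabla\psi|^2)_{B_r}\lesssim N^C(R/r)^2(|\nabla\psi|^2)_{B_R}\qquad(r\le R).\tag{A.5}$$
The exponent $C$ depends only on $d$ and on $\alpha_2>0$. Estimate (A.4) is Schauder's, obtained by freezing the coefficients on balls of radius $N^{-C}$. Estimate (A.5) combines Caccioppoli's inequality, Moser's local bound and Poincaré's inequality. All the constants in these arguments are polynomial in $N$.

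### A.2 Regularity of the homogenized solution

Local Lipschitz estimates for (1.2) are due to [KS]. On the whole space the following short argument suffices. Let $\iota=1$, and let $f$ be Lipschitz with compact support.

By (2.4) and the Cauchy–Schwarz inequality,
$$(\bar a(\xi)-\bar a(\zeta))\cdot(\xi-\zeta)\gtrsim(1+|\xi|+|\zeta|)^{-(2-p)_+}|\xi-\zeta|^2.$$
For $N\ge1$ set $\bar a_N=\bar a$ if $p\ge2$, and $\bar a_N(\xi)=\bar a(\xi)+N^{p-2}(|\xi|-N)_+\,\xi/|\xi|$ if $p<2$. Then $\bar a_N$ is uniformly monotone with constant $\lambda_N\sim N^{-(2-p)_+}$.

Let $u_N$ solve (1.2) with $\bar a_N$ in place of $\bar a$, and let $w=(u_N(\cdot+h)-u_N)/|h|$. We test the equation with $u_N$, and the difference of the translated equations with $w$ and with $(w-k)_+$ for $k>0$. This gives
$$\|w\|_{L^2}+\|\nabla w\|_{L^2}\lesssim_f\lambda_N^{-1},\qquad\int|\nabla(w-k)_+|^2\lesssim_f\lambda_N^{-2}|\{w>k\}|.$$
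Stampacchia's iteration yields $w\lesssim_f\lambda_N^{-1}$ for every $h$. Thus $\|\nabla u_N\|_{L^\infty}\lesssim_fN^{(2-p)_+}$, which is less than $N$ for large $N$ because $p>1$. Hence $u_N=\bar u$, so $\nabla\bar u\in L^\infty$ and $\nabla^2\bar u\in L^2$.

It remains to insert the weight $\mu_d$. If $d=1$, then $\bar a(\partial_x\bar u)=-f$, and $\partial_x\bar u$ has compact support.

If $d=2$, recall that $\bar a$ is locally Lipschitz by Theorem 3.1. So for $|h|\le1$, $w$ solves a uniformly elliptic linear equation, which is homogeneous outside a fixed ball. Caccioppoli's inequality with a cut-off equal to $1$ near infinity gives, for large $R$,
$$\int_{|x|>2R}|\nabla w|^2\lesssim_f\int_{R<|x|<2R}|\nabla w|^2.$$
Filling the hole, we get $\int_{|x|>R}|\nabla^2\bar u|^2\lesssim_fR^{-c}$ for some $c>0$. This proves (2.6). ∎

### A.3 Proof of Theorem 2.3

*Proof of (i).* We may assume $|\xi|\ge\max\{|\zeta|,\iota\}$, since the case $|\xi|,|\zeta|\le\iota$ follows directly from (2.4). Let $w=u_\zeta-u_\xi$ and $\nu=\iota+|\nabla u_\xi|$. For a constant skew-symmetric matrix $M$, the field $M\nabla u_\xi$ is divergence-free. The div-curl identity thus gives
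$$\xi\wedge(\zeta-\xi)=\mathbb E[\nabla u_\xi\wedge\nabla w],\qquad\bar a(\xi)\cdot(\zeta-\xi)=\mathbb E[q_\xi\cdot\nabla w].$$
We have $\bar a(\xi)\cdot\xi\gtrsim|\xi|^p$ and $|\bar a(\xi)|\lesssim|\xi|^{p-1}$. By (8.4) and the Cauchy–Schwarz inequality,
$$|\xi-\zeta|\lesssim\Big(|\xi|^{1-p}\,\mathbb E[\nu^p]^{1/2}+|\xi|^{-1}\,\mathbb E[\nu^{4-p}]^{1/2}\Big)\mathbb E[\nu^{p-2}|\nabla w|^2]^{1/2}.$$
Since $0\le4-p\le p$, the bracket is $\lesssim|\xi|^{1-p/2}$. We conclude by (2.4).

*Proof of (ii).* It suffices to treat $d=2$ and $\iota=0$. For $d>2$, extend the matrices $S$ below by the identity. For $\iota=1$, add $\frac12|\xi|^2$ to the energy and let $|\xi|\to\infty$.

Fix $\delta\in(0,1)$ with $2\delta^{p-4}<1$, and set
$$\mathsf t=\delta e_1+\sqrt{1-\delta^2}\,e_2,\qquad\mathsf n=\sqrt{1-\delta^2}\,e_1-\delta e_2.$$
Since $(2e_1-\delta\mathsf t)\cdot\mathsf t=\delta>0$, there is a symmetric positive definite matrix $S_2$ such that $W_2(\xi)=\frac1p(\xi\cdot S_2\xi)^{p/2}$ satisfies
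$$DW_2(2e_1-\delta\mathsf t)=(2\delta^{-1}-\delta^{p-1})\,\mathsf t.$$
Consider periodic densities $\frac1p(\xi\cdot S(x)\xi)^{p/2}$, where $S$ has eigenvalues in a fixed compact interval of $(0,\infty)$ containing $1$ and the eigenvalues of $S_2$. Their gradients satisfy (2.1) with a common $\lambda$.

Let $\mathcal K$ be the closure of the set of their homogenized densities under locally uniform convergence. Its elements are convex, $C^1$ and $p$-homogeneous, and $\mathcal K$ is invariant under $O(2)$. By iterated homogenization [BD], $\mathcal K$ is stable under lamination in any direction $e$:
$$\operatorname{lam}_e(W,\tilde W)(\xi)=\min_{s\in\mathbb R}\tfrac12\big(W(\xi-se)+\tilde W(\xi+se)\big).$$
The minimum is attained where the two fluxes have the same $e$-component. The gradient of the laminate is then the mean of these fluxes.

Suppose that $W\in\mathcal K$ is even in $\xi_2$ and that $DW(e_1)=e_1$. Write $\Delta_W(s)=W(e_1+se_2)-W(e_1)$. Define
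$$W_1(\xi)=W(\xi\cdot\mathsf t,\xi\cdot\mathsf n),\qquad U=\operatorname{lam}_{\mathsf n}(W_1,W_2).$$
At $\xi=e_1$ the optimal fields are $\delta\mathsf t$ and $2e_1-\delta\mathsf t$, since both fluxes are parallel to $\mathsf t$. Hence $DU(e_1)=\mathsf t/\delta$. Perturbing only the first phase gives
$$U(e_1+s\mathsf n)-U(e_1)\le\tfrac12\delta^p\Delta_W(2s/\delta).$$

Let $W^+$ be the laminate in direction $e_1$ of $U$ and its mirror image $U(\xi_1,-\xi_2)$. Then $W^+\in\mathcal K$ is even in $\xi_2$, with $W^+(e_1)=U(e_1)$ and $DW^+(e_1)=e_1$. Using the competitor $e_1-\frac s\delta\mathsf n$ in the first phase, we find
$$\Delta_{W^+}(s)\le\tfrac12\sum_\pm\big(U(e_1\pm\tfrac s\delta\mathsf n)-U(e_1)\big)\le\tfrac12\delta^p\Delta_W(2s/\delta^2).$$
Passing from $W$ to $W^+$ thus multiplies $\limsup_{s\to0}s^{-2}\Delta_W(s)$ by at most $2\delta^{p-4}<1$. Starting from $|\xi|^p/p$ and iterating, we make this quantity arbitrarily small in $\mathcal K$. If (2.9) held with one constant for all these periodic media, the quantity would be bounded below. ∎

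## Appendix B. Periodization in law and concentration

### B.1 The periodized ensemble

Let $L\in2^{\mathbb N}$ and $c_L=\sum_{k\in\mathbb Z^d}c_0(\cdot+Lk)$. Following [CG], set
$$G^{L,y}(x)=\int_{y+Q_L}c_L(x-z)\,\mathbb W(dz),\qquad A^{L,y}=\chi*\mathsf B(G^{L,y}).$$
This field is periodic and stationary, and its law does not depend on $y$. That law is the periodized ensemble, and its correctors $\phi_\xi$ are periodic.

For stationary $Z\ge0$, the Hardy–Littlewood theorem on the torus shows that $Z^*=\sup_{r>0}(Z)_{B_r}$ satisfies
$$\mathbb P(Z^*>s)\lesssim s^{-1}\mathbb E[Z],\qquad\|Z^*\|_n\lesssim\|Z\|_n\quad(n\ge2).\tag{B.1}$$

**Lemma B.1.** *If $\mathbb P(\mathcal G)\ge\frac14$, then $\mathrm d_{\mathcal G}(A)=\inf_{A'\in\mathcal G}\|A-A'\|_{L^2(Q_L)}$ satisfies $\|\mathrm d_{\mathcal G}\|_n\lesssim\sqrt n$. Moreover, if*
$$|F(A)-F(A')|\le P(A)Q(A')\big(1+\|A-A'\|_{L^2(Q_L)}\big)\quad\text{for all }A,A',$$
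*then $\|F-\mathbb E[F]\|_n\lesssim\sqrt n\,\|P\|_{2n}\|Q\|_1$.*

*Proof.* The covariance operator of $G^{L,0}$ on $L^2(Q_L)$ has norm at most $\|c_0\|_{L^1}^2$. The distance $\mathrm d_{\mathcal G}$ is a Lipschitz function of $G^{L,0}\in L^2(Q_L)$, uniformly in $L$. The Gaussian concentration inequality of Borell and Sudakov–Tsirelson [Le] gives
$$\mathbb P(|\mathrm d_{\mathcal G}-\operatorname{med}\mathrm d_{\mathcal G}|>s)\le2e^{-cs^2}.$$
Since $\mathrm d_{\mathcal G}$ vanishes with probability at least $\frac14$, its median is bounded. This proves the first claim.

For the second, the sets $\mathcal G_\pm=\{\pm(F-\operatorname{med}F)\le0,\ Q\le4\|Q\|_1\}$ have probability at least $\frac14$, and
$$\pm(F-\operatorname{med}F)\le4P\,\|Q\|_1(1+\mathrm d_{\mathcal G_\pm}).$$
The first claim and Hölder's inequality conclude the proof. ∎

### B.2 From averages to potentials

On any ball $B$, a function is recovered from its gradient by
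$$\phi(x)-(\phi)_B=\int_Bk(x,y)\cdot\nabla\phi(y)\,dy.\tag{B.2}$$
For $d\ge2$, a divergence-free field $h$ on $B$ has a skew-symmetric potential
$$\sigma(x)=\int_B\tilde k(x,y)h(y)\,dy,\qquad\nabla\cdot\sigma=h.\tag{B.3}$$
The kernels are deterministic and satisfy $|k|+|\tilde k|\lesssim_d|x-y|^{1-d}$. Both formulas are instances of the averaged Poincaré homotopy operator [IL, Section 4].

**Lemma B.2.** *Let $h$ be stationary with $\|h(0)\|_n\le N$. Assume $\|\int gh\|_n\le Nr^{-\vartheta}$ for all bumps of radius $1\le r\le R$. If $|k(y)|\le|x-y|^{1-d}1_{B_R(x)}(y)$, then*
$$\Big\|\int kh\Big\|_n\lesssim N\sum_{1\le2^i\le2R}2^{i(1-\vartheta)}.$$

*Proof.* On $B_1(x)$ use Minkowski's inequality. On the dyadic annulus of radius $r$ around $x$, the kernel is $Cr$ times a bump. ∎

### B.3 Convergence of the periodized correctors

**Lemma B.3.** *Fix $\xi$. Assume that for some $c>0$ and all large $L$, the periodized corrector satisfies*
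$$\|\nabla u_\xi(0)\|_n\lesssim_n(\log L)^C\ \text{ for all }n,\qquad\|\phi_\xi(x)-\phi_\xi(0)\|_p\lesssim L^{1-c}\ \text{ for }|x|<L/2.$$
*Then the periodized ensembles can be coupled with $A$, independently of $\xi$, so that for some $c_1>0$ and all $x\in Q_{L/16}$,*
$$\|(\nabla u_\xi^L-\nabla u_\xi)(x)\|_p+\|(q_\xi^L-q_\xi)(x)\|_{p'}\lesssim L^{-c_1}.$$

*Proof.* Let $u^{L,y}$ denote $u_\xi$ for the field $A^{L,y}$. The decay of $c_0$ gives
$$\|(G^{L,y}-G)(x)\|_n\lesssim_nL^{-d/2}\qquad\text{for }x\in y+Q_{3L/4}.$$

Let $u^1=u^{L,0}$. Let $u^2$ be either $u^{2L,z}$ with $z\in Q_{L/4}$, or the whole-space function $u_\xi$. Set $w=u^1-u^2$ and $\tilde w=w-(w)_{Q_{L/2}}$. We test the difference of the two equations with $\eta\tilde w$, where $\eta$ is a cut-off for $Q_{L/4}$ in $Q_{L/2}$. The term containing the difference of the coefficient fields is controlled by the moments of $\nabla u^1$. We obtain
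$$\mathbb E\big[(\mathcal E(\nabla u^1,\nabla u^2))_{Q_{L/4}}\big]\lesssim L^{-d/4}+L^{-1}\,\mathbb E\big[(|\tilde w|^p)_{Q_{L/2}}\big]^{1/p}.\tag{B.4}$$
In the first case the right-hand side is $O(L^{-c_2})$ for some $c_2>0$, by assumption and stationarity. In the second it tends to $0$, by sublinearity of $\phi_\xi$.

Now take centers $y_L$ uniformly distributed in $Q_{L/16}$, independent of each other and of $\mathbb W$. Set $u_\xi^L=u^{L,y_L}$. For $x\in Q_{L/16}$, the pair $(x-y_L,\,y_{2L}-y_L)$ takes values in $Q_{L/4}\times Q_{L/4}$ and has density $\lesssim L^{-2d}$. By translation invariance, (B.4) therefore gives
$$\mathbb E[\mathcal E(\nabla u_\xi^L(x),\nabla u_\xi^{2L}(x))]\lesssim L^{-c_2},\qquad\mathbb E[\mathcal E(\nabla u_\xi^L(x),\nabla u_\xi(x))]\to0.$$
These quantities control a power of the $L^p(\mathbb P)$ distance: directly if $p\ge2$, and by Hölder's inequality if $p<2$. Summing over dyadic $L$ proves the bound on the gradients. The bound on the fluxes follows from (2.1), (2.2) and Hölder's inequality. ∎
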